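\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\Sch}{\mathcal{S}^{2\times 2}}
\newcommand{\mud}{\mu_{\mathrm{Diag}}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A determinantal proof of a $\mu$-synthesis criterion]
{A determinantal proof of a solvability criterion for $\mu$-synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

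\begin{abstract}
Brown, Lykova and Young showed that a case of the $\mu$-synthesis problem for
$2\times2$ matrix functions is solvable exactly when a linear matrix inequality
with a rank constraint is feasible. We give a short, self-contained proof of
their theorem, including the existence of rational inner interpolants into the
tetrablock. The geometry of the tetrablock is replaced by one observation about
normal matrices, and realisation theory by the expansion of one determinant.
The proof also gives a closed formula for an interpolating function in terms of
any solution of the inequality.
\end{abstract}

\maketitle

\section*{Contents}

\ref{intro}. Introduction \hfill \pageref{intro}

\ref{tetra}. The tetrablock \hfill \pageref{tetra}

\ref{schur}. Relations between $\Hol(\D,\Eb)$ and the Schur class \hfill \pageref{schur}

\ref{determ}. A determinantal formula \hfill \pageref{determ}

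\ref{crit}. The solvability criterion \hfill \pageref{crit}

\ref{constr}. Construction of an interpolating function \hfill \pageref{constr}

References \hfill \pageref{refs}

\section{Introduction}\label{intro}

The design of robust controllers leads to interpolation problems for analytic
matrix functions on the unit disc $\D$ in which size is measured by Doyle's
structured singular value $\mu$ \cite{Do} instead of the operator norm. Pick's
theorem does not apply directly to these problems, and even for $2\times2$
matrices a criterion for solvability takes some work. We are concerned with the
case
\[
\mud(A)=\bigl(\inf\{\|X\|: X \text{ is diagonal and } \det(I-AX)=0\}\bigr)^{-1},
\qquad A\in\C^{2\times2},
\]
where $\mud(A)=0$ if there is no such $X$.

\textbf{The $\mud$-synthesis problem} asks for an analytic $2\times2$ matrix
function on $\D$ that takes prescribed values at finitely many points and
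satisfies $\mud\le1$ throughout $\D$.

Abouhajar, White and Young \cite{AWY} related this problem to interpolation into
the \emph{closed tetrablock}
\begin{equation}\label{defE}
\Eb=\{x\in\C^3: 1-x_1w-x_2z+x_3wz\ne0 \text{ for all } w,z\in\D\}.
\end{equation}
Brown, Lykova and Young then proved the following criterion
\cite[Theorem 1.1]{BLY}, the analogue of a result of Agler, Lykova and Young
for the spectral radius \cite{ALY}.

\begin{theorem}\label{main}
Suppose that $\la_1,\dots,\la_n\in\D$ are distinct and that
$W_1,\dots,W_n\in\C^{2\times2}$. Write
$(x_{1j},x_{2j},x_{3j})=((W_j)_{11},(W_j)_{22},\det W_j)$, and assume that
$x_{1j}x_{2j}\ne x_{3j}$ for every $j$. Then these statements are equivalent.
\begin{enumerate}[\rm(1)]
\item Some analytic $F:\D\to\C^{2\times2}$ satisfies $F(\la_j)=W_j$ for every
$j$ and $\mud(F(\la))\le1$ for every $\la\in\D$.
\item Some rational $x:\D\to\Eb$ satisfies $x(\la_j)=(x_{1j},x_{2j},x_{3j})$
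for every $j$.
\item There are distinct $z_1,z_2,z_3\in\D$ for which the numbers
\begin{equation}\label{psi}
\psi_{jk}=\frac{x_{1j}-x_{3j}z_k}{1-x_{2j}z_k},\qquad 1\le j\le n,\ 1\le k\le3,
\end{equation}
are defined, and positive $3n$-square matrices $N,M$ with $\rank N\le1$, such that
\begin{equation}\label{lmi}
\bigl[1-\overline{\psi_{il}}\psi_{jk}\bigr]\ge
\bigl[(1-\overline{z_l}z_k)N_{il,jk}\bigr]
+\bigl[(1-\overline{\la_i}\la_j)M_{il,jk}\bigr].
\end{equation}
\end{enumerate}
\end{theorem}

We prove this together with its sharper form \cite[Theorem 8.1]{BLY}, in which
the points $z_k$ are arbitrary, \eqref{lmi} is an equality and $x$ is inner
(Theorem \ref{criterion} below). The diagram of maps called the rich saltire in
\cite{BLY} plays no part, and we do not reconstruct it.

We keep the plan of \cite{BLY}. For necessity one lifts a map into $\Eb$ to a
contractive matrix function, and for sufficiency one compares two Gramians, in
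the manner of the lurking isometry argument \cite{AM}. The simplification lies
in how each half is carried out.

The lifting theorem \cite[Theorem 7.1]{BLY} is proved by inner-outer
factorisation, passage to almost everywhere boundary values, and estimates that
rest on three inequalities for $\Eb$ imported from \cite{AWY}. Here we observe
that a $2\times2$ matrix whose off-diagonal entries have equal modulus becomes
normal on multiplication by a diagonal unitary. After that, a finite Blaschke
product and Montel's theorem give the lift.

For sufficiency, \cite{BLY} forms a transfer function, uses an operator identity
for linear fractional transformations to bound it, and appeals to further
characterisations of $\Eb$. Here we expand $\det(I-L\diag(w,z,\la I))$ for a
contractive matrix $L$ in powers of $w$ and $z$. Up to sign and normalisation,
the coefficients are the required function. They lie in $\Eb$ by the definition
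\eqref{defE}, and they interpolate because a certain matrix has an evident null
vector. Thus the proof of Theorem \ref{main} uses no property of $\Eb$ beyond
its definition, no inner-outer factorisation and no realisation theory.

Several other works are close to this one. Lykova, Young and Ajibo \cite{LYA}
give a criterion in terms of a family of $2n$-square Pick matrices. Their
argument quotes the lifting theorem of \cite{BLY}, and they take the existence
of rational inner solutions from the same source. Bercovici, Foias and
Tannenbaum \cite{BFT} had earlier reduced $\mu$-synthesis problems to classical
ones by diagonal scaling. Edigarian, Kosi\'nski and Zwonek
\cite[Section 3]{EKZ} lift analytic discs in the open tetrablock by a recursion
involving its automorphisms, and we borrow their final step of exhausting $\D$
by smaller discs. Writing a function as a Blaschke product times a square is a
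classical device of F.~Riesz. Determinants $\det(I-LZ)$, with $L$ contractive
and $Z$ diagonal, are a standard source of polynomials without zeros in a
polydisc; see \cite{GKW,GKVW}.

Section \ref{tetra} reduces the matrix problem to one for $\Eb$ and contains the
observation on normal matrices. Sections \ref{schur} and \ref{determ} prepare
the two halves of the proof, which is completed in Section \ref{crit}. Section
\ref{constr}, which is not needed for the theorem, expresses a solution directly
in terms of $N$ and $M$.

We write $\T$ for the unit circle, $\Hol(\D,\Eb)$ for the analytic maps from
$\D$ to $\Eb$, and $\Sch$ for the Schur class of analytic
$G:\D\to\C^{2\times2}$ with $\|G(\la)\|\le1$ on $\D$. Vectors are columns, and
``positive'' means positive semidefinite.

\section{The tetrablock}\label{tetra}

For a $2\times2$ matrix $A=[a_{ij}]$ put $\pi(A)=(a_{11},a_{22},\det A)$. Since
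\[
\det(I-A\diag(w,z))=1-a_{11}w-a_{22}z+(\det A)wz,
\]
the definitions give
\begin{equation}\label{muE}
\mud(A)\le1\iff\pi(A)\in\Eb.
\end{equation}
Taking $w=0$ in \eqref{defE} shows that $|x_2|\le1$ for $x\in\Eb$. The following
reduction is a version of \cite[Theorem 9.2]{AWY}.

\begin{proposition}\label{reduce}
For data as in Theorem \ref{main}, statement {\rm(1)} holds if and only if some
$x\in\Hol(\D,\Eb)$ satisfies $x(\la_j)=\pi(W_j)$ for every $j$.
\end{proposition}

\begin{proof}
Given $F$, take $x=\pi\circ F$. Given $x$, put $q=x_1x_2-x_3$. Then
$q(\la_j)=(W_j)_{12}(W_j)_{21}\ne0$, so there is a polynomial $g$ with
$e^{g(\la_j)}=(W_j)_{21}$ for every $j$. The function
\[
F=\begin{bmatrix}x_1&qe^{-g}\\ e^{g}&x_2\end{bmatrix}
\]
satisfies $F(\la_j)=W_j$ and $\pi\circ F=x$. Now apply \eqref{muE}.
\end{proof}

The next fact is known, and can be extracted from \cite{Do} or
\cite[Theorem 2.4]{AWY}. Its proof below is what lets us dispense with the
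inequalities that describe $\Eb$.

\begin{lemma}\label{normal}
If $|a_{12}|=|a_{21}|$ and $\pi(A)\in\Eb$, then $\|A\|\le1$.
\end{lemma}

\begin{proof}
The Hermitian matrices $A^*A$ and $AA^*$ have the same diagonal and the same
determinant, so their off-diagonal entries have the same modulus. Hence
$U^*A^*AU=AA^*$ for some diagonal unitary $U$. This says that $AU$ is normal, so
$AU$ has an eigenvalue $\tau$ with $|\tau|=\|A\|$. If $|\tau|>1$, then
$X=U/\tau$ is diagonal, $\|X\|<1$ and $I-AX$ is singular, contrary to
\eqref{muE}.
\end{proof}

Every point of $\C^3$ is $\pi(A)$ for some symmetric $A$, and $\mud(A)\le\|A\|$.
The lemma therefore shows that $\Eb$ is the image under $\pi$ of the closed unit
ball of $\C^{2\times2}$. In particular $\Eb$ is compact.

A function $x\in\Hol(\D,\Eb)$ is called \emph{$\Eb$-inner} if almost all its
radial limits lie in the distinguished boundary of $\Eb$. That boundary is
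$\{x\in\Eb:|x_3|=1\}$ \cite[Theorem 7.1]{AWY}, so a rational $x:\D\to\Eb$ is
$\Eb$-inner precisely when $|x_3|=1$ almost everywhere on $\T$. This citation
serves only to interpret the word ``inner'', which does not occur in Theorem
\ref{main}.

\section{Relations between $\Hol(\D,\Eb)$ and the Schur class}\label{schur}

\begin{proposition}\label{lift}
Every $x\in\Hol(\D,\Eb)$ has the form $\pi\circ G$ with $G\in\Sch$.
\end{proposition}

\begin{proof}
Put $q=x_1x_2-x_3$. If $q$ vanishes identically, take $G=\diag(x_1,x_2)$.
Otherwise, consider any $r\in(0,1)$ such that $q$ has no zero of modulus $r$;
this excludes only countably many values. Let $B$ be the finite Blaschke product
with the same zeros in $\D$ as $q(r\la)$, counting multiplicity. The quotient
$q(r\la)/B(\la)$ is analytic and zero-free on a disc of radius greater than $1$,
and so has an analytic square root $h$ there. The function
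\[
G_r(\la)=\begin{bmatrix}x_1(r\la)&B(\la)h(\la)\\ h(\la)&x_2(r\la)\end{bmatrix}
\]
satisfies $\pi(G_r(\la))=x(r\la)$, and its off-diagonal entries have equal
modulus on $\T$. By Lemma \ref{normal}, $\|G_r\|\le1$ on $\T$, and so
$G_r\in\Sch$ by the maximum principle. By Montel's theorem, $G_r$ converges to
some $G\in\Sch$ along a sequence of values $r\to1$. Then $\pi\circ G=x$.
\end{proof}

We also need the easy half of Pick's theorem, and recall its usual proof.

\begin{lemma}\label{pick}
Let $G\in\Sch$. For finitely many $\la_\al\in\D$, not necessarily distinct, and
vectors $u_\al\in\C^2$, the matrix
\[
\left[\frac{u_\al^*\bigl(I-G(\la_\al)^*G(\la_\be)\bigr)u_\be}
{1-\overline{\la_\al}\la_\be}\right]
\]
is positive.
\end{lemma}

\begin{proof}
On the Hardy space $H^2(\C^2)$, with variable $\zeta$, let $T$ be the adjoint of
multiplication by $G(\bar\zeta)^*$. Then $\|T\|\le1$. By the reproducing
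property of the Szeg\H{o} kernel, $T$ sends $f_\al=u_\al/(1-\la_\al\zeta)$ to
$G(\la_\al)u_\al/(1-\la_\al\zeta)$, and the matrix in question is
$[\langle(I-T^*T)f_\be,f_\al\rangle]$.
\end{proof}

\section{A determinantal formula}\label{determ}

Let $m\ge0$ and let $L$ be a linear operator on $\C\oplus\C\oplus\C^m$. Each of
$w$ and $z$ occurs in just one column of $I-L\diag(w,z,\la I_m)$. Hence there
are polynomials $p_0,\dots,p_3$, of degree at most $m$, such that
\begin{equation}\label{det}
\det\bigl(I-L\diag(w,z,\la I_m)\bigr)=p_0(\la)-p_1(\la)w-p_2(\la)z+p_3(\la)wz.
\end{equation}

\begin{proposition}\label{detprop}
Suppose that $\|L\|\le1$, and let $x=(p_1,p_2,p_3)/p_0$.
\begin{enumerate}[\rm(a)]
\item The polynomial $p_0$ has no zero in $\D$, and $x$ maps $\D$ into $\Eb$.
\item If $\la,z\in\D$, $\psi,\ga\in\C$ and $v\in\C^m$ satisfy
$L(1,z\ga,\la v)=(\psi,\ga,v)$, then
\[
\psi\,(1-x_2(\la)z)=x_1(\la)-x_3(\la)z.
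\]
\item If $L$ is unitary, then $x$ is $\Eb$-inner.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $w,z,\la\in\D$ we have $\|L\diag(w,z,\la I_m)\|<1$, so the determinant
\eqref{det} is nonzero. Taking $w=z=0$ gives $p_0(\la)\ne0$. Dividing by
$p_0(\la)$ gives the condition \eqref{defE} for $x(\la)$.

(b) In \eqref{det} replace $w,z$ by $w/s,z/t$ and multiply the first two columns
by $s,t$. We obtain
\begin{equation}\label{homog}
\det\bigl(\diag(s,t,I_m)-L\diag(w,z,\la I_m)\bigr)=st\,p_0-tw\,p_1-sz\,p_2+wz\,p_3,
\end{equation}
which by continuity holds also when $st=0$. For $s=\psi$ and $t=w=1$, the
hypothesis says that the matrix on the left annihilates the nonzero vector
$(1,\ga,v)$. Hence $\psi(p_0-zp_2)=p_1-zp_3$ at $\la$.

(c) For $\la\in\T$ the matrix $S=L\diag(1,1,\la I_m)$ is unitary. With
$Q=\diag(0,0,I_m)$, equation \eqref{homog} gives $p_0(\la)=\det(I-SQ)$ and
$p_3(\la)=\det(Q-S)$. Since $I-SQ=-S(Q-S)^*$, it follows that $|p_0|=|p_3|$ on
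$\T$.
\end{proof}

\section{The solvability criterion}\label{crit}

The following is \cite[Theorem 8.1]{BLY}, except that the targets are not
assumed in advance to lie in $\Eb$.

\begin{theorem}\label{criterion}
Suppose that $\la_1,\dots,\la_n\in\D$ are distinct and that the points
$(x_{1j},x_{2j},x_{3j})\in\C^3$ satisfy $x_{1j}x_{2j}\ne x_{3j}$. Then these
statements are equivalent.
\begin{enumerate}[\rm(i)]
\item Some $x\in\Hol(\D,\Eb)$ satisfies $x(\la_j)=(x_{1j},x_{2j},x_{3j})$ for
every $j$.
\item Some rational $\Eb$-inner function satisfies the same conditions.
\item For all distinct $z_1,z_2,z_3\in\D$, the numbers \eqref{psi} are defined,
and \eqref{lmi} holds with equality for some positive $N,M$ with $\rank N\le1$.
\item For some distinct $z_1,z_2,z_3\in\D$, the numbers \eqref{psi} are defined,
and \eqref{lmi} holds for some positive $N,M$ with $\rank N\le1$.
\end{enumerate}
\end{theorem}

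\begin{proof}
The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are trivial.
We use single letters $\al,\be$ for the $3n$ index pairs, and for $\al=(j,k)$
we write $\la_\al=\la_j$, $z_\al=z_k$ and $\psi_\al=\psi_{jk}$.

(i)$\Rightarrow$(iii). Since $|x_{2j}|\le1$, the numbers \eqref{psi} are
defined. Write $x=\pi\circ G$ as in Proposition \ref{lift}, and put
\[
\ga_\al=\frac{G_{21}(\la_j)}{1-x_{2j}z_k},\qquad
u_\al=\begin{pmatrix}1\\ z_\al\ga_\al\end{pmatrix},\qquad \al=(j,k).
\]
As $G_{12}G_{21}=x_1x_2-x_3$, we have $G(\la_\al)u_\al=(\psi_\al,\ga_\al)$. The
positive matrix $M$ of Lemma \ref{pick} therefore satisfies
\[
(1-\overline{\la_\al}\la_\be)M_{\al\be}
=1-\overline{\psi_\al}\psi_\be-(1-\overline{z_\al}z_\be)\overline{\ga_\al}\ga_\be.
\]
This is (iii), with $N=[\overline{\ga_\al}\ga_\be]$.

(iv)$\Rightarrow$(i) and (iii)$\Rightarrow$(ii). Factor
$N=[\overline{\ga_\al}\ga_\be]$ and $M=[v_\al^*v_\be]$, where $\ga_\al\in\C$,
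$v_\al\in\C^m$ and $m=\rank M$. In terms of the vectors
\begin{equation}\label{vectors}
\xi_\al=(1,z_\al\ga_\al,\la_\al v_\al),\qquad \eta_\al=(\psi_\al,\ga_\al,v_\al)
\end{equation}
in $\C^{m+2}$, the inequality \eqref{lmi} reads
$[\xi_\al^*\xi_\be]\ge[\eta_\al^*\eta_\be]$. Thus $\xi_\al\mapsto\eta_\al$
defines a contraction on the span of the $\xi_\al$. Extend it by zero on the
orthogonal complement to a contraction $L$ on $\C^{m+2}$. If \eqref{lmi} is an
equality then the map is isometric, and we extend it to a unitary $L$ instead.
Proposition \ref{detprop} provides a rational function $x:\D\to\Eb$, which in
the second case is $\Eb$-inner.

To check the interpolation conditions, fix $j$ and write
$a=(x_{1j},x_{2j},x_{3j})$ and $y=x(\la_j)$. By Proposition \ref{detprop}(b),
\[
(a_1-a_3z)(1-y_2z)=(y_1-y_3z)(1-a_2z)
\]
for $z=z_1,z_2,z_3$. Both sides have degree at most $2$, so their coefficients
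agree:
\[
y_1=a_1,\qquad y_3-a_3=a_1(y_2-a_2),\qquad a_3(y_2-a_2)=a_2(y_3-a_3).
\]
Hence $(a_3-a_1a_2)(y_2-a_2)=0$. Since $a_3\ne a_1a_2$, we conclude that $y=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) is equivalent to (i) by Proposition \ref{reduce}, statement (3) is
(iv), and (ii)$\Rightarrow$(2)$\Rightarrow$(i).
\end{proof}

\section{Construction of an interpolating function}\label{constr}

The construction in \cite[Section 9]{BLY} requires one to factor $N$ and $M$,
choose a contraction and form its transfer function. By a Schur complement
calculation, the function in Proposition \ref{detprop} is the one obtained in
that way from $L$. The determinantal form has the advantage that $L$ and the
factorisations can be eliminated.

\begin{theorem}\label{formula}
Let $z_1,z_2,z_3,N,M$ be as in Theorem \ref{criterion}{\rm(iv)}, and define the
$3n$-square matrix
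\[
P(w,z,\la)=\Bigl[\,1-w\psi_\be+\overline{z_\al}(z_\be-z)N_{\al\be}
+\overline{\la_\al}(\la_\be-\la)M_{\al\be}\Bigr].
\]
Let $J$ be a maximal set of indices for which the principal submatrix
$P_J(0,0,0)$ is invertible. Then
\[
\det P_J(w,z,\la)=q_0(\la)-q_1(\la)w-q_2(\la)z+q_3(\la)wz
\]
for polynomials $q_0,\dots,q_3$, and $x=(q_1,q_2,q_3)/q_0$ is a function in
$\Hol(\D,\Eb)$ with $x(\la_j)=(x_{1j},x_{2j},x_{3j})$ for every $j$.
\end{theorem}

\begin{proof}
With the vectors \eqref{vectors} and $Z=\diag(w,z,\la I_m)$, we have
$P=[\xi_\al^*(\xi_\be-Z\eta_\be)]$. In particular $P(0,0,0)$ is the Gramian of
the $\xi_\al$, so those with $\al\in J$ form a basis of their span. Let $X$ and
$Y$ be the matrices with columns $\xi_\al$ and $\eta_\al$, $\al\in J$. The
contraction obtained by extension by zero in the proof of Theorem
\ref{criterion} is $L=Y(X^*X)^{-1}X^*$. By the identity
$\det(I-AB)=\det(I-BA)$,
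\[
\det(I-LZ)=\det\bigl(I-(X^*X)^{-1}X^*ZY\bigr)=\frac{\det P_J(w,z,\la)}{\det(X^*X)}.
\]
Thus $q_i=\det(X^*X)\,p_i$ for each $i$, and $x$ is the interpolating function
found in that proof.
\end{proof}

\begin{remark}
The matrix $M$ produced in the proof of (i)$\Rightarrow$(iii) has rank at most
$2n$, because the functions $f_\al$ of Lemma \ref{pick} lie in a space of
dimension $2n$. Every solvable problem in Theorem \ref{criterion} therefore has
an $\Eb$-inner solution $(p_1,p_2,p_3)/p_0$ in which all four polynomials have
degree at most $2n$.
\end{remark}

\end{document}
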